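\documentclass[pra,amsmath,amssymb,twocolumn]{revtex4-1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title{Crossover from uncoupled series to chaos in the Feshbach spectra of Er and Dy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive how a magnetic field $B$ merges the overlapping chaotic series of a lanthanide dimer into one chaotic Feshbach spectrum. Each total angular momentum $J$ is assigned an independent Gaussian orthogonal ensemble (GOE) of dimension of order $n$, and the series are coupled by a Zeeman operator that contains no random element. For large $n$, and in units where the band width and the Zeeman operator are of order one, we prove three statements about the resonance positions. Well below $B\sim n^{-1/2}$ they are a superposition of independent GOE spectra. Well above this field they have the local statistics of a single GOE. Through the whole crossover their smoothed number variance is given by a closed formula in the relaxation rates of a random walk in $J$. The hopping rates follow from an exact angular-momentum sum rule. Finally, with one published level count as calibration, we estimate that neighboring series in Dy and Er start to mix strongly near 25 G, while mixing across all $J$ is still incomplete at 70 G. This offers an explanation of the intermediate statistics seen in both atoms.
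\end{abstract}

\maketitle

\section{Introduction}

Level statistics are a sensitive probe of conserved quantities. A chaotic system with an exact symmetry has one level series for each value of the quantum number, and the union of many series looks random. Repulsion between all levels appears only once the symmetry is broken. This crossover has been studied for complex atoms \cite{RP} and for time reversal and isospin in nuclei \cite{French,GW}, where the strength of the breaking is fixed by nature.

In collisions of ultracold magnetic lanthanides the breaking can be tuned. Erbium has a dense and correlated spectrum of Feshbach resonances \cite{Frisch}. Maier {\it et al.} \cite{Maier} found the same for dysprosium and identified a mechanism with coupled-channels calculations. The anisotropic dispersion interaction makes each zero-field series of given $J$ chaotic, and the Zeeman interaction then couples the series. Their model based on random-matrix theory (RMT) could not describe the zero-field levels and the resonances with the same parameters. They suggested that an ensemble of overlapping, uncoupled chaotic series might do so.

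Later work has added numerical studies of dimer states and their magnetic moments \cite{Makrides,Aug,McCann}, measurements in thulium \cite{Tm}, and analyses of the Er data in terms of missing levels \cite{MurPetit} or intermediate statistics \cite{Gonzalez}. Recently, regular and chaotic components were resolved in Dy \cite{Veschambre}, and the distribution of scattering lengths was derived \cite{Pyrkh}. To our knowledge there is no analytic theory of how the correlations between resonances develop with field.

Coupled random blocks have also been studied in their own right. The closest work is that of Stone, Yang, and Yin \cite{SYY}, extended in Ref.~\cite{Fan}. They proved that the energy levels of identical Wigner blocks on a ring pass from independent series to Wigner-Dyson statistics as a translation-invariant coupling grows, and they left the crossover open. A critical regime has since been constructed for complex band matrices \cite{Ghosal}. These results do not cover a Feshbach spectrum. Its series have unequal sizes, densities, and couplings, and each resonance belongs to a different Hamiltonian.

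This article constructs and analyzes the ensemble proposed in Ref.~\cite{Maier}. We first express its couplings through angular-momentum algebra. We then prove the weak- and strong-field laws for the resonance positions, together with a formula for the number variance that connects them. The formula has the form found by Altshuler and Shklovskii for disordered metals \cite{AS,EK} and argued for nearly block-diagonal Hamiltonians in Ref.~\cite{Winer}. Here it is derived with an error bound, for resonance fields rather than energies. Finally, we estimate the crossover fields of Dy and Er and discuss the limitations of the model.

\section{RMT model with Zeeman selection rule}

\subsection{Setup}\label{sec:setup}

We consider two bosonic atoms of angular momentum $j$ in their lowest Zeeman sublevel, with total projection $M=-2j$. Relative to this threshold the dimer Hamiltonian is $BZ-H$. Here $H$ is the matrix of zero-field binding energies and $Z=g\mu_B(j_{1z}+j_{2z}+2j)$. Resonances occur at the fields $B_k$ for which
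\begin{equation}
H\psi_k=B_kZ\psi_k,\qquad \psi_k^TZ\psi_l=\delta_{kl}.
\label{pencil}
\end{equation}
The operator $Z$ is non-negative and vanishes only on the entrance spin state. We add an arbitrarily small fixed positive constant to make it invertible. The $B_k$ are then the eigenvalues of the real symmetric matrix $X=Z^{-1/2}HZ^{-1/2}$, as for any definite matrix pencil \cite{Fyodorov}.

We keep $K$ consecutive values of $J$. The projector $P_J$ on series $J$ has rank $n_J$, and $N=\sum_Jn_J$. Rotational invariance makes $H$ block diagonal. We describe the strong anisotropy by taking the blocks to be independent GOE matrices,
\[
\E\,H_{ik}H_{i'k'}=s_J(\delta_{ii'}\delta_{kk'}+\delta_{ik'}\delta_{ki'}),\qquad s_J=\sigma_J^2/n_J ,
\]
where $\E$ is the ensemble average. The level density of series $J$ at threshold is $\rho_J=n_J/(\pi\sigma_J)$.

The matrix $Z$ is not random and couples $J$ only to $J$ and $J\pm1$. We will find that it enters the statistics through just two sets of numbers,
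\[
\mu_J=\tr(P_JZ)/n_J,\qquad \tau_J=\tr(P_JZP_{J+1}Z).
\]
Series $J$ contributes $r_J=\mu_J\rho_J$ resonances per unit field, and the total density is $\bar\rho=\sum_Jr_J$. The squared coupling of adjacent series in units of their spacings, the usual transition parameter \cite{French}, is
\begin{equation}
\Lambda_J=B^2\tau_J\frac{\rho_J\rho_{J+1}}{n_Jn_{J+1}}\equiv\frac{1}{4\pi^2}\frac{B^2}{B_J^2}.
\label{Lambda}
\end{equation}
This also defines a mixing field $B_J$ for each pair of series.

Let $L$ be the $K\times K$ matrix with quadratic form $\phi^TL\phi=\sum_J\Lambda_J(\phi_{J+1}-\phi_J)^2$, and let $\hat r={\rm diag}(r_J)$. The eigenvalue problem
\begin{equation}
2\pi L\phi=\Gamma\,\hat r\phi
\label{rates}
\end{equation}
has solutions $0=\Gamma_0<\Gamma_1\le\dots\le\Gamma_{K-1}$ for $B>0$. They are the relaxation rates of a random walk in $J$, in field units, and are proportional to $B^2$.

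\subsection{Zeeman couplings}

We take one basis state for each channel $|(S\ell)JM\rangle$, where $\vec S=\vec\jmath_1+\vec\jmath_2$, $\ell$ is the partial wave, and both $S$ and $\ell$ are even. For integer $j$ and $J\ge2j$ this gives $n_J=(j+1)^2$ for even $J$ and $n_J=j(j+1)$ for odd $J$.

With $y=J+1$, $h=S+1/2$, and $u=\ell-J-1/2$, the standard matrix element \cite{CS} is
\[
|\langle J{+}1|S_z|J\rangle|^2=\frac{(y^2-M^2)(h^2-u^2)[(2y+u)^2-h^2]}{4y^2(4y^2-1)} .
\]
For even $J$ the variable $u$ runs from $3/2-S$ to $S-1/2$ in steps of two. For odd $J$ it takes the opposite values. For even $J$ the sums over $u$ of $h^2-u^2$, $(h^2-u^2)^2$, and $u(h^2-u^2)$ are $S(S+1)(2S+1)/3$, $[(2S+1)^5-(2S+1)]/60$, and $S(S+1)/2$, respectively. Summing over $S=0,2,\dots,2j$ gives
\begin{equation}
\frac{\tau_J}{(g\mu_B)^2}=\frac{y^2-4j^2}{4y^2-1}\left[{\cal A}+(-1)^J\frac{\cal C}{y}-\frac{\cal B}{4y^2}\right],
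\label{tau}
\end{equation}
where
\begin{align*}
{\cal A}&=j(j+1)(2j+1)(2j+3)/3,\\
{\cal B}&=\textstyle\sum_{i=0}^{j}[(4i+1)^5-(4i+1)]/60,\\
{\cal C}&=j(j+1)(4j+5)/6 .
\end{align*}
The diagonal element of $S_z$ is $M\,\vec S\cdot\vec J/[J(J+1)]$. For either parity of $J$, the sum of $\vec S\cdot\vec J$ over $\ell$ is $S(S+1)(2S+1)/6$. Hence
\begin{equation}
\mu_J=2jg\mu_B\left[1-\frac{\cal A}{2n_JJ(J+1)}\right].
\label{mu}
\end{equation}

\subsection{Statistics of the resonances}\label{sec:results}

Our results hold for $n\to\infty$ at fixed $K$. We assume only that, in suitable units of energy and field, $n_J/n$, $\sigma_J$, $\tau_J/n$, and the eigenvalues of $Z$ lie between two positive constants. Then $\bar\rho\sim n$ and $\Gamma_\alpha\sim B^2$ for $\alpha\ge1$. Throughout, $0<\epsilon<1/4$ is fixed, $\xi>0$ is arbitrarily small, and $c$ and $C$ are positive constants independent of $n$.

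(i) {\it Weak fields.} Let ${\cal N}(B)$ be the staircase function, which counts resonances in $(0,B]$. Let ${\cal N}_0(B)$ be the same function when $Z$ is replaced by $Z_0=\sum_J\mu_JP_J$. It counts a superposition of $K$ independent GOE spectra with densities $r_J$. Then
\begin{equation}
{\rm Prob}[{\cal N}(B)\ne{\cal N}_0(B)]\le C\left(B\sqrt n\,\ln n+1/n\right).
\label{weak}
\end{equation}

(ii) {\it Crossover.} Give each resonance a Lorentzian profile of unit area and half width $\eta$, and let $\Sigma^2$ be the variance of the total area between $B$ and $B+\Delta B$. For $0\le B\le n^{-\epsilon}$, $n^{-1+\epsilon}\le\eta\le n^{-\epsilon}$, and $\Delta B\le C\eta$,
\begin{equation}
\Sigma^2=\frac1{\pi^2}\sum_{\alpha=0}^{K-1}\ln\left[1+\frac{\Delta B^2}{(2\eta+\Gamma_\alpha)^2}\right]+O(n^{\xi-\epsilon}).
\label{main}
\end{equation}

(iii) {\it Strong fields.} Let $n^{-1/2+\epsilon}\le B\le n^{-\epsilon}$, and choose $x$ uniformly within $n^{-1+\epsilon}$ of $B$. Then the point process $\{\bar\rho(B_k-x)\}$ converges in distribution to the bulk process of a single GOE with unit density. In particular, the probability of an empty interval, which determines the nearest-neighbor spacing (NNS) distribution, tends to its GOE value. The convergence is uniform in $B$, so longer field intervals may also be used.

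Statements (i) and (iii) locate the onset of chaos at $B\sim n^{-1/2}$, where $\bar\rho\Gamma_1\sim1$. In Eq.~(\ref{main}) the term $\alpha=0$ is the variance of a single GOE. At $B=0$ all $K$ terms equal it, and the other $K-1$ terms switch off in turn as their rates exceed $\eta$ and $\Delta B$. A spectrum can therefore show full level repulsion at short distances and still fluctuate like $K$ independent series over long intervals.

Statement (i) is derived in Sec.~\ref{sec:weak}, statement (ii) in Sec.~\ref{sec:diff}, and statement (iii) in Sec.~\ref{sec:strong}. There we label the series by $a,b,c,d$ and write $\langle A\rangle_a=\tr(P_aA)/n_a$. The symbols $\|A\|$ and $\|A\|_2$ denote the operator and Hilbert-Schmidt norms.

\section{Uncoupled series at weak fields}\label{sec:weak}

By Sylvester's law of inertia, ${\cal N}(B)$ is the number of non-positive eigenvalues of $H-BZ$ minus that of $H$. It is therefore enough to compare the signatures of $A=H-BZ_0$ and $A-BZ_1$, where $Z_1=Z-Z_0$.

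The eigenvectors of $A$ are uniformly distributed within each block and independent of its eigenvalues. The diagonal blocks of $Z_1$ are traceless. Consequently, every matrix element of $Z_1$ in this eigenbasis has mean square at most $C/n$. The mean density of eigenvalues of $A$ is at most $Cn$ everywhere \cite{Aizenman}. With $Q=|A|+n^{-2}$ we find
\[
\E\|Q^{-1/2}BZ_1Q^{-1/2}\|_2\le\frac{CB}{\sqrt n}\,\E\tr Q^{-1}\le CB\sqrt n\ln n .
\]

Thus, except with the probability in Eq.~(\ref{weak}), this norm is at most $1/2$ and $A$ has no eigenvalue in $[-n^{-2},n^{-2}]$. In that case $\pm BZ_1\le Q/2<|A|$. The matrix $A-BZ_1$ is then positive on the positive subspace of $A$ and negative on its negative subspace. The signatures agree, which proves statement (i).

\section{Diffusion in angular momentum}\label{sec:diff}

We write $U=O_*(W)$ if, for every $\xi>0$, all moments of $|U|/(n^\xi W)$ are bounded in $n$. Such bounds can be multiplied, and they imply $|U|\le n^\xi W$ except with a probability smaller than any power of $1/n$.

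\subsection{Local density of states}

Let $G=(H-D)^{-1}$. Here $D$ is a fixed complex symmetric matrix with $\|D\|$ below a small constant and $\im D\ge\eta$, where $n\eta$ is at least a positive power of $n$. We define $\cM$ by
\[
\cM=-(D+\Theta)^{-1},\quad\Theta=\sum_a\sigma_a^2m_aP_a,\quad m_a=\langle\cM\rangle_a .
\]
At $D=0$ a solution is $m_a=i/\sigma_a$, and there the Jacobian of these $K$ equations is twice the identity. The solution therefore extends analytically, with
\begin{equation}
\cM=\sum_a(i/\sigma_a)P_a+O(\|D\|).
\label{M}
\end{equation}
We show that for every fixed $A$ with $\|A\|\le C$
\begin{equation}
\tr A(G-\cM)=O_*(1/\eta).
\label{local}
\end{equation}

We use the method of characteristics \cite{vSW}. Let $H_t$ be a matrix Brownian motion that starts from zero and equals $H$ at $t=1$. Set $D_t=D+(1-t)\Theta$ and $G_t=(H_t-D_t)^{-1}$, so that $G_0=\cM$ and $G_1=G$. It\^o's formula gives
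\begin{align}
dG_t={}&-G_t\,dH_t\,G_t+\sum_as_aG_tP_aG_tP_aG_t\,dt\nonumber\\
&+\sum_a\sigma_a^2(\langle G_t\rangle_a-m_a)G_tP_aG_t\,dt .
\label{ito}
\end{align}
We define $h_a=\sigma_a^2\im m_a$, $u_t=1-t+\eta/\max_ah_a$, and
\[
x_t=\max_a|\langle G_t\rangle_a-m_a|/\im m_a ,
\]
and stop the process if $x_t$ reaches $1/\ln n$.

Since $\im D_t\ge u_t\sum_ah_aP_a$ and $\im G_t=G_t(\im D_t)\bar G_t$, we have $\|G_t\|\le C/u_t$ and $\|G_t\|_2^2\le Cn/u_t$. Since $G_t$ is symmetric, we also have
\[
\sum_bh_b|\langle G_tP_bG_t\rangle_a|\le\sum_bh_b\langle G_tP_b\bar G_t\rangle_a\le\frac{\im\langle G_t\rangle_a}{u_t}.
\]

Now consider $\tr AG_t$. The first term of Eq.~(\ref{ito}) gives a martingale with quadratic variation at most $\int_0^tC\,dt'/u_{t'}^3\le C/u_t^2$. Apply the exponential martingale inequality on intervals over which $u_t$ halves. The martingale is then below $n^\xi/u_t$ for all $t$, up to a probability smaller than any power of $1/n$. The second term contributes at most $C/u_t$. For $A=P_a$ the third term is bounded by the preceding inequality, so that
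\[
x_t\le\frac{Cn^\xi}{nu_t}+\left(1+\frac1{\ln n}\right)\int_0^t\frac{x_{t'}}{u_{t'}}dt' .
\]

Gronwall's inequality yields $x_t\le Cn^\xi\ln n/(nu_t)$, so for small $\xi$ the process is not stopped. For general $A$ the third term is at most $\int Cnx_{t'}dt'/u_{t'}\le Cn^\xi\ln n/u_t$. Together with the trivial bound $\|G\|\le1/\eta$, this proves Eq.~(\ref{local}).

Two consequences will be needed. First, $\|G\|_2^2=O_*(n/\eta)$. Second, we may replace $D$ by $D+\zeta A'$, with $A'$ real, symmetric, and bounded, and apply Cauchy's formula on a circle $|\zeta|=c\eta$. This gives
\begin{equation}
\tr(AGA'G)=\text{const}+O_*(1/\eta^2),
\label{second}
\end{equation}
where the constant is not random and is $O(n)$.

\subsection{Master equation}

We now consider two resolvents $G_i=(H-D_i)^{-1}$ with $D_i=V+w_iZ$. The matrix $V$ is real and symmetric, with $\|V\|\le v\le Cn^{-\epsilon}$ and
\[
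t_{ab}\equiv\tr(P_aVP_bV)\ge cnv^2\quad\text{for }|a-b|=1 .
\]
The main example is $V=BZ$. For general $V$, the matrix $L$ has weights $\Lambda_{ab}=t_{ab}\rho_a\rho_b/(n_an_b)$, and still $\Gamma_1\ge cv^2$. We take $|w_i|\le C\eta$, $\im w_1\ge c\eta$, and $|\im w_2|\ge c\eta$, with $\eta$ as in statement (ii). The small parameter is
\[
\delta=v+\eta+1/(n\eta).
\]

For fixed $b$ let $Y=G_1P_bG_2$, $y(A)=\E\tr AY$, and $y_a=y(P_a)$. The trace norm of $Y$ is at most $\|G_1\|_2\|G_2\|_2=O_*(n/\eta)$. We determine $y_a$ in three steps.

The first step shows that only the block averages of $A$ matter. We insert $G_1=\cM_1-\cM_1(H+\Theta_1)G_1$ into $y(A)$ and integrate by parts over the Gaussian elements of $H$. For bounded $A$,
\begin{align*}
y(A)={}&\sum_a\sigma_a^2\,\E\big[(\langle G_1\rangle_a-m_a)\tr(P_aYA\cM_1)\\
&\quad+\langle G_2A\cM_1\rangle_a\tr(P_aY)\big]+O_*(n+\eta^{-2}).
\end{align*}
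The error contains $\E\tr(A\cM_1P_bG_2)$ and the single traces, which carry a factor $s_a$ and three resolvents. Equations (\ref{M}) and (\ref{local}) now give
\begin{equation}
y(A)=\pm\sum_a\langle A\rangle_a\,y_a+O_*(\|A\|\delta n/\eta).
\label{proj}
\end{equation}
The upper sign holds for $\im w_2<0$. For $\im w_2>0$ the lower sign holds, and the choice $A=P_a$ shows that $y_a$, and hence every $y(A)$, is of the order of the error. In the rest of this subsection $\im w_2<0$.

The second step is a continuity equation. Because $P_a$ commutes with $H$, we have $P_aG_1^{-1}-G_2^{-1}P_a=D_2P_a-P_aD_1$. Tracing against $Y$ gives the exact relation
\begin{multline}
y([V,P_a])+w_2\,y(ZP_a)-w_1\,y(P_aZ)\\
=\delta_{ab}\,\E\tr P_a(G_2-G_1).
\label{cont}
\end{multline}
The first term is the current out of series $a$.

The third step evaluates this current. Equation (\ref{proj}) is too coarse, since $A=[V,P_a]$ has vanishing diagonal blocks. Instead, we use the invariance of the ensemble under rotations within a block, as in Ref.~\cite{PV}. The generator $\Omega=e_ie_k^T-e_ke_i^T$, with $i$ and $k$ in block $c$, changes $H$ by $[\Omega,H]$ and $G$ by $[\Omega,G]-G[\Omega,D]G$. Hence
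\[
\E\big([\Omega,Y]-G_1[\Omega,D_1]Y-Y[\Omega,D_2]G_2\big)=0 .
\]
We multiply by $A$ from the right, take the $(k,i)$ element, and sum over $i$ and $k$ with the identity
\[
\sum_{ik}(U\Omega U')_{ki}=\tr(P_cUP_cU'^T)-\tr(P_cU)\tr(P_cU').
\]
After division by $n_c$, and with $\langle A\rangle_c=0$, the result is
\begin{align*}
y(AP_c)=\E\big[&\langle G_1\rangle_c\tr(AP_cD_1Y)+\langle D_2G_2A\rangle_c\tr(P_cY)\\
&-\langle G_1D_1\rangle_c\tr(AP_cY)\\
&-\langle G_2A\rangle_c\tr(D_2P_cY)\big]+O_*({\cal E}),
\end{align*}
where ${\cal E}=(v^2+\eta)\delta n/\eta$. The single traces are included in the error, as they are $O_*\{v\eta^{-1}[1+(v+\eta)/\eta]\}$.

Every term now carries two small factors, $A$ and $D_i$, so Eqs.~(\ref{M}), (\ref{local}), and (\ref{proj}) are accurate enough. The last two terms are $O_*({\cal E})$ because the diagonal blocks of $A$ vanish. In the first two we may replace $D_i$ by $V$ at the same cost. We sum over $c$ and use $P_dAP_c=(\delta_{ca}-\delta_{da})P_dVP_c$ to find
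\[
y([V,P_a])=2i\sum_{cd}\frac{t_{cd}(\delta_{ca}-\delta_{da})}{n_d\sigma_c}\,y_d+O_*({\cal E}).
\]
With $\phi_a=y_a/\rho_a$ and $1/\sigma_c=\pi\rho_c/n_c$, the sum equals $-2\pi i(L\phi)_a$.

The other terms of Eq.~(\ref{cont}) follow from Eqs.~(\ref{local}) and (\ref{proj}) up to $O_*(\delta n)$. With $\omega=w_1-w_2$ we arrive at the master equation
\[
[(2\pi L-i\omega\hat r)\phi]_a=2\pi\rho_a\delta_{ab}+e_a,\qquad e_a=O_*({\cal E}).
\]
Both $[V,P_a]$ and $(L\phi)_a$ sum to zero over $a$. The errors in the current therefore cancel in the sum, and $\sum_ae_a=O_*(\delta n)$.

The inverse of $2\pi L-i\omega\hat r$ is $O[1/(n\eta)]$ on the uniform mode, which is driven only by $\sum_ae_a$. On the other modes it is $O\{1/[n(v^2+\eta)]\}$. Either way the error in $\phi$ is $O_*(\delta/\eta)$, so that
\begin{multline}
T_{ab}\equiv\E\tr(P_aG_1P_bG_2)\\
=2\pi\rho_a\rho_b\,[(2\pi L-i\omega\hat r)^{-1}]_{ab}+O_*(\delta n/\eta).
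\label{T}
\end{multline}

\subsection{Number variance}

We set $V=BZ$ and define
\[
\cG(z)=\tr Z(H-zZ)^{-1}=\sum_k\frac1{B_k-z}.
\]
Let $z_i=B+w_i$ and $F=\cG(z_2)-\E\,\cG(z_2)$, which is $O_*(1/\eta)$. The same integration by parts as above gives, exactly,
\begin{align*}
\E[\tr(AG_1)F]=\sum_a\E\big[&\sigma_a^2(\langle G_1\rangle_a-m_a)\tr(A\cM_1P_aG_1)F\\
&+s_a\tr(A\cM_1P_aG_1P_aG_1)F\\
&+2s_a\partial_{z_2}\tr(P_aG_1A\cM_1P_aG_2)\big].
\end{align*}

We evaluate each line up to $O_*(\delta/\eta^2)$. By Eqs.~(\ref{M}) and (\ref{local}) the first is $-\langle A\rangle_a{\cal K}_a$, where ${\cal K}_a=\E[\tr(P_aG_1)F]$. The second is negligible by Eq.~(\ref{second}) and $\E F=0$. The trace in the third equals $\tr[(A\cM_1P_a)^TG_1P_aG_2]$, so Eq.~(\ref{proj}) applies. Cauchy's formula bounds the derivative of the error. For $\im z_2<0$ we obtain
\[
\E[\tr(AG_1)F]=\sum_a\langle A\rangle_a\left(\frac{2i}{\pi\rho_a}\partial_{z_2}T_{aa}-{\cal K}_a\right).
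\]

The choice $A=P_a$ gives ${\cal K}_a=i\partial_{z_2}T_{aa}/(\pi\rho_a)$. The choice $A=Z$ then gives $\sum_a\mu_a{\cal K}_a$. We insert Eq.~(\ref{T}) and use $\tr[\hat r(2\pi L-i\omega\hat r)^{-1}]=\sum_\alpha(\Gamma_\alpha-i\omega)^{-1}$ to find
\begin{equation}
\E[\cG(z_1)F]=\sum_\alpha\frac{2}{(\Gamma_\alpha-i\omega)^2}+O_*(\delta/\eta^2).
\label{cov}
\end{equation}
For $\im z_2>0$ the third line is negligible as well, and the covariance is $O_*(\delta/\eta^2)$.

The smoothed number of resonances is the integral of $\im\cG(x+i\eta)/\pi$ from $x=B$ to $B+\Delta B$. Its variance is therefore
\[
\Sigma^2=\frac1{\pi^2}\sum_\alpha\re\iint\frac{dx\,dx'}{[\Gamma_\alpha+2\eta-i(x-x')]^2}+O_*(\delta).
\]
Performing the integrals gives Eq.~(\ref{main}) and proves statement (ii).

\section{Chaos at strong fields}\label{sec:strong}

We follow the strategy used for band matrices in Refs.~\cite{Xu,SYY}. A small GOE component is added to $X$, and the uniform spreading of the eigenvectors is used to show that this does not alter the local statistics. Let
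\[
X_t=\sqrt{1-\theta t}\,X+\sqrt t\,W,\qquad\theta=(\pi\bar\rho/N)^2,
\]
where $W$ is an independent $N\times N$ GOE matrix with off-diagonal variance $1/N$. We take $0\le t\le t_*=n^{-1+\epsilon/8}$ and $\eta=n^{-1+\epsilon}$. In this section $B_k$ are the eigenvalues of $X_t$, and $Z^{1/2}\psi_k$ are its orthonormal eigenvectors.

For fixed $W$ the results of Sec.~\ref{sec:diff} apply with $V=BZ-\sqrt t\,Z^{1/2}WZ^{1/2}$ and $v=CB$. Indeed, $\|W\|\le3$ except with exponentially small probability, and $\sqrt{t_*}\ll B$. The factor $\sqrt{1-\theta t}$ rescales all $\rho_a$ equally and leaves the ratios $\rho_a/\bar\rho$ unchanged.

\subsection{Mixing of the resonant states}

For a given series $a$ we define
\[
p_{kl}=(\bar\rho/\rho_a)\,\psi_k^TP_a\psi_l=\delta_{kl}+q_{kl}.
\]
The matrix $p$ has bounded norm, and $q_{kl}=\psi_k^TA\psi_l$ with $A=(\bar\rho/\rho_a)P_a-Z$. Let $I$ be the set of $k$ with $|B_k-B|\le3\eta$. By Eq.~(\ref{local}) it has $O_*(n\eta)$ members.

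The resolvent at $z=B+i\eta$ is $G=\sum_k\psi_k\psi_k^T/(B_k-z)$. Hence
\begin{align*}
\sum_{k,l\in I}q_{kl}^2&\le C\eta^2\tr(A\im G\,A\im G)\\
&=\tfrac12C\eta^2\left[\tr(AGA\bar G)-\re\tr(AGAG)\right].
\end{align*}
The last trace is $O_*(\delta n/\eta)$ by Eq.~(\ref{second}). The identity $GZ\bar G=\im G/\eta$ and Eq.~(\ref{local}) give
\[
\E\tr(AGA\bar G)=(\bar\rho/\rho_a)^2T_{aa}-\pi\bar\rho/\eta+O_*(\delta n/\eta).
\]

The uniform mode in Eq.~(\ref{T}) cancels $\pi\bar\rho/\eta$ exactly, and the other modes contribute $O(n/B^2)$. Both $\delta$ and $\eta/B^2$ are $O(n^{-\epsilon})$. With the Cauchy-Schwarz inequality we conclude that
\begin{equation}
\E\sum_{k,l\in I}\frac{q_{kl}^2}{n\eta}=O_*(n^{-\epsilon}),\quad
\E\sum_{k\in I}\frac{|q_{kk}|}{n\eta}=O_*(n^{-\epsilon/2}).
\label{que}
\end{equation}
Almost every resonant state is thus shared among the series in proportion to their level densities.

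\subsection{Wigner-Dyson statistics}

The local statistics are determined by the averages of $\Phi=\exp[i\sum_kf(B_k)]$. Here $f(B')=\varphi(\bar\rho(B'-x))$, and $\varphi$ is any smooth real function of compact support. We write $d_{kl}=B_k-B_l$, $f'_k=f'(B_k)$, $f'_{kl}=(f'_k-f'_l)/d_{kl}$, and $f'_{kk}=f''(B_k)$.

The covariance of the Gaussian matrix $X_t$ is linear in $t$. Thus $d\,\E\Phi/dt$ is one half of the mean second derivative of $\Phi$ along an independent copy of $W$, minus $\theta/2$ times that along an independent copy of $X$. Second-order perturbation theory and the relation $\theta s_a(\rho_a/\bar\rho)^2=n_a/N^2$ give
\begin{equation}
\frac{d\,\E\Phi}{dt}=\sum_a\frac{n_a}{2N^2}\E\,\Phi\sum_{kl}\left[if'_{kl}c_{kl}-2f'_kf'_l(\delta_{kl}-p_{kl}^2)\right],
\label{flow}
\end{equation}
where
\[
c_{kl}=1+\delta_{kl}-p_{kk}p_{ll}-p_{kl}^2=O(|q_{kk}|+|q_{ll}|+q_{kl}^2).
\]

Let $\chi_k$ be one if $B_k$ lies in the support of $f$ and zero otherwise. Then $|f'_k|\le Cn\chi_k$ and $|f'_{kl}|\le Cn^2(\chi_k+\chi_l)$. The average of $\chi_k$ over $x$ is at most $C/(n\eta)$, and it vanishes unless $|B_k-B|\le2\eta$. By Eq.~(\ref{que}), the second term of the sum over $k$ and $l$ averages to $O_*(n^{2-\epsilon/2})$.

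We split the first term at the scale $\zeta=n^{-1+\epsilon/4}$, using the weights $\zeta^2/(d_{kl}^2+\zeta^2)$ and $d_{kl}^2/(d_{kl}^2+\zeta^2)$. Equation (\ref{local}) may be used at the random points $B_k+i\zeta$. It holds simultaneously on a polynomially fine grid, and the resolvent is Lipschitz continuous with constant $C/\zeta^2$.

For $k\in I$, the first weight sums over $l$ to $\zeta\im\tr ZG(B_k+i\zeta)=O_*(n\zeta)$. For $|B_k-B|\le2\eta$, the terms with $l\notin I$ have $|d_{kl}|\ge\eta$ and sum to $O_*(n\zeta^2/\eta)$. By Eq.~(\ref{que}), the short-range part therefore averages to
\[
O_*\big[n^2\,n\zeta\,(n^{-\epsilon/2}+\zeta/\eta)\big]=O_*(n^{2-\epsilon/4}).
\]

The long-range part equals
\[
2\sum_kf'_k\sum_l\frac{d_{kl}}{d_{kl}^2+\zeta^2}\,(1-p_{kk}p_{ll}-p_{kl}^2).
\]
The first two sums over $l$ are bounded multiples of $\re\tr ZG$ and $\re\tr P_aG$ at $B_k+i\zeta$. The leading term in Eq.~(\ref{M}) is purely imaginary, so both are $O_*(n^{1-\epsilon}+1/\zeta)$. The third sum is at most $C/\zeta$. This part also averages to $O_*(n^{2-\epsilon/4})$.

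After averaging over $x$, Eq.~(\ref{flow}) is thus $O_*(n^{1-\epsilon/4})$. Between $t=0$ and $t_*$ the average of $\Phi$ changes by $O_*(n^{-\epsilon/8})$, which tends to zero.

It remains to identify the statistics of $X_{t_*}$. We use Theorem 2.2 of Landon, Sosoe, and Yau \cite{LSY}. Let $U$ be a fixed symmetric matrix with polynomially bounded norm, and let $m_U(z)=\tr(U-z)^{-1}/N$. Suppose that $c\le\im m_U\le C$ for $|\re z|\le g_2$ and $g_1\le\im z\le10$. Suppose also that $N^{-1+\kappa}\le g_1\le N^{-\kappa}$, $g_2\le N^{-\kappa}$, and $g_1N^\kappa\le t\le N^{-\kappa}g_2^2$ for some $\kappa>0$. Then, at any energy $|E|\le g_2/2$, all local correlation functions of $U+\sqrt t\,W$ converge to those of the GOE. The unfolding density is $N\im m/\pi$, where $m$ is the solution of $m=m_U(E+tm)$ in the upper half plane.

We apply this for fixed $X$ to $U=\sqrt{1-\theta t_*}\,X-B$, with $g_1=n^{-1+\epsilon/16}$ and $g_2=n^{-1/4}$. By Eqs.~(\ref{M}) and (\ref{local}), with probability tending to one,
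\[
m_U(z)=i\pi\bar\rho/N+O(|z|)+o(1)
\]
for small $|z|$ and $\im z\ge g_1$. The bounds extend to $\im z=10$, because $\im z\,\im m_U$ increases with $\im z$ and is at most one. The map $m\mapsto m_U(E+t_*m)$ sends a small disk around $i\pi\bar\rho/N$ to within $o(1)$ of its center. The unfolding density is therefore $\bar\rho[1+o(1)]$. The GOE bulk process is determined by its correlation functions, and statement (iii) follows.

\section{Comparison with experiment and coupled-channels calculations}

\subsection{Crossover field}

We define the crossover field $B_c$ by $2\pi\bar\rho\Gamma_1=(B/B_c)^2$. It obeys
\begin{equation}
\frac{{\rm Var}(J)}{\sum_JB_J^{-2}}\le B_c^2\le\sum_Jf_J(1-f_J)B_J^2 ,
\label{Bc}
\end{equation}
where $f_J=\sum_{J'\le J}r_{J'}/\bar\rho$ and the variance of $J$ is taken with weights $r_J/\bar\rho$.

The lower bound is the variational estimate of $\Gamma_1$ with $\phi_J=J$. For the upper bound we use the differences $\phi_{J+1}-\phi_J$ as coordinates. The form $2\pi L$ is then diagonal with elements $2\pi\Lambda_J$, while $\bar\rho\,{\rm Var}(\phi)$ has diagonal elements $\bar\rho f_J(1-f_J)$. Hence $1/\Gamma_1\le\sum_{\alpha\ge1}1/\Gamma_\alpha=\sum_J\bar\rho f_J(1-f_J)/(2\pi\Lambda_J)$.

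\subsection{Estimates for Dy and Er}

The remainder of this section consists of estimates and not of proofs. The only additional input is $\rho_J$. At threshold, the classical period in a $-C_6/R^6$ potential scales as $(m^3C_6)^{1/2}/\ell^2$, where $m$ is the atomic mass. We therefore set $\rho_J=n_J/(E_0J^2)$, so that $B_J=E_0J(J+1)/(2\pi\sqrt{\tau_J})$.

Reference \cite{Maier} reports 56 levels with $J=16$ within 3 GHz of threshold for $^{164}$Dy$_2$. This gives $E_0/h=17.0$ MHz, with $h$ now Planck's constant. Scaling with the masses and $C_6$ coefficients of that work gives 17.6 MHz for $^{168}$Er$_2$. We also adopt its cutoffs, $J\le36$ for Dy and $J\le39$ for Er. Table \ref{tab} lists values of Eqs.~(\ref{Lambda}), (\ref{tau}), and (\ref{Bc}). No spacing data are fitted.

\begin{table}[b]
\caption{Couplings, mixing fields, resonance densities, and bounds on the crossover field for $^{164}$Dy ($j=8$, $g=1.24$) and $^{168}$Er ($j=6$, $g=1.16$).}
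\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
\multicolumn{3}{c}{$^{164}$Dy}&\multicolumn{3}{c}{$^{168}$Er}\\
$J$&$\tau_J/(g\mu_B)^2$&$B_J$ (G)&$J$&$\tau_J/(g\mu_B)^2$&$B_J$ (G)\\
\hline
16&191&31&12&87&29\\
19&625&24&14&221&24\\
25&1130&30&20&437&35\\
30&1365&39&30&567&67\\
35&1504&50&38&609&104\\
\hline
\multicolumn{3}{c}{$\bar\rho=4.2$ G$^{-1}$}&\multicolumn{3}{c}{$\bar\rho=2.8$ G$^{-1}$}\\
\multicolumn{3}{c}{$40\text{ G}\le B_c\le56$ G}&\multicolumn{3}{c}{$57\text{ G}\le B_c\le94$ G}
\end{tabular}
\end{ruledtabular}
\end{table}

The densities are close to the measured 4.3 G$^{-1}$ and 2.7 G$^{-1}$ \cite{Maier}. This is only a consistency check, as the cutoffs in that work were themselves judged against these densities.

The most strongly coupled series mix near 24 G in both species. This matches the range over which the measured Brody parameter of $^{164}$Dy rises before it levels off at about 0.5 near 30 G. Mixing along the whole chain requires much larger fields. At 70 G the bounds give $\bar\rho\Gamma_1<0.5$ for Dy and $\bar\rho\Gamma_1<0.25$ for Er, whereas statement (iii) needs $\bar\rho\Gamma_1\gg1$. We therefore expect intermediate statistics and an excess number variance over the measured range, even when no resonance is missed. Both are observed \cite{Maier,Gonzalez}.

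The model also removes the conflict found in Ref.~\cite{Maier}. There a single field-independent coupling had to be small to describe the $B=0$ levels and large to describe the resonances. Here the coupling within a series is always strong, while that between series vanishes at $B=0$.

\subsection{Limitations}

The statements of Sec.~\ref{sec:results} are asymptotic. Real dimers have only 42 to 81 channels per series, and at the highest fields their Zeeman shifts are not small compared with the band width. Equation (\ref{main}) requires smoothing over several resonances of each series, and we have not obtained the NNS distribution for $\bar\rho\Gamma_1\sim1$.

Full mixing within each series is an assumption, and it is least accurate at large $J$. The model does not contain the regular states with small magnetic moment seen in $^{162}$Dy, where no field dependence of the Brody parameter was resolved below 30 G \cite{Veschambre}. Weighting all channels equally also overestimates the moments. Equation (\ref{mu}) gives $16\mu_B$ for $J=16$, compared with a measured mean of $10.7\mu_B$. Finally, our estimates do not account for the rise of the Brody parameter to $0.9(2)$ above 50 G in the Er calculations of Ref.~\cite{Maier}.

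\section{Conclusion}

We have shown that chaotic series of fixed $J$, coupled only by the Zeeman interaction, produce a Feshbach spectrum that evolves from a superposition of independent series to a single GOE. The mechanism inferred numerically in Ref.~\cite{Maier} is thereby proved within a random-matrix model that respects the selection rule on $J$. The crossover is governed by a random walk in $J$, whose rates follow from Eq.~(\ref{tau}) and the zero-field level densities. These rates fix both the crossover field and the smoothed number variance.

The theory can be tested by extending Feshbach spectroscopy to a few hundred gauss. The rates $\Gamma_\alpha$ grow as $B^2$, so the excess number variance over a fixed interval should fall with field. Randomly missed resonances would instead add a term proportional to the mean number in the interval. Because the derivation uses only traces of $Z$, it also applies to other dimers whose zero-field series are chaotic.

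\begin{thebibliography}{99}
\bibitem{RP} N. Rosenzweig and C. E. Porter, Phys. Rev. {\bf 120}, 1698 (1960).
\bibitem{French} J. B. French, V. K. B. Kota, A. Pandey, and S. Tomsovic, Ann. Phys. (N.Y.) {\bf 181}, 198 (1988).
\bibitem{GW} T. Guhr and H. A. Weidenm\"uller, Ann. Phys. (N.Y.) {\bf 199}, 412 (1990).
\bibitem{Frisch} A. Frisch {\it et al.}, Nature {\bf 507}, 475 (2014).
\bibitem{Maier} T. Maier {\it et al.}, Phys. Rev. X {\bf 5}, 041029 (2015); arXiv:1506.05221.
\bibitem{Makrides} C. Makrides, M. Li, E. Tiesinga, and S. Kotochigova, Sci. Adv. {\bf 4}, eaap8308 (2018).
\bibitem{Aug} L. D. Augustovi\v{c}ov\'a and J. L. Bohn, Phys. Rev. A {\bf 98}, 023419 (2018).
\bibitem{McCann} J. McCann, J. L. Bohn, and L. D. Augustovi\v{c}ov\'a, Phys. Rev. A {\bf 103}, 042812 (2021).
\bibitem{Tm} V. A. Khlebnikov {\it et al.}, Phys. Rev. Lett. {\bf 123}, 213402 (2019).
\bibitem{MurPetit} J. Mur-Petit and R. A. Molina, Phys. Rev. E {\bf 92}, 042906 (2015).
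\bibitem{Gonzalez} I. R. R. Gonzalez, B. Chakrabarti, and A. M. S. Macedo, arXiv:2610.09775.
\bibitem{Veschambre} J. Veschambre {\it et al.}, arXiv:2606.28233.
\bibitem{Pyrkh} I. A. Pyrkh {\it et al.}, arXiv:2612.42156.
\bibitem{SYY} B. Stone, F. Yang, and J. Yin, arXiv:2312.07297.
\bibitem{Fan} J. Fan, B. Stone, F. Yang, and J. Yin, arXiv:2504.00512.
\bibitem{Ghosal} P. Ghosal and G. Remy, arXiv:2611.15085.
\bibitem{AS} B. L. Altshuler and B. I. Shklovskii, Sov. Phys. JETP {\bf 64}, 127 (1986).
\bibitem{EK} L. Erd\H{o}s and A. Knowles, Commun. Math. Phys. {\bf 333}, 1365 (2015).
\bibitem{Winer} M. Winer and B. Swingle, Phys. Rev. X {\bf 12}, 021009 (2022).
\bibitem{Fyodorov} Y. V. Fyodorov, J. Phys. A {\bf 32}, 7429 (1999).
\bibitem{CS} E. U. Condon and G. H. Shortley, {\it The Theory of Atomic Spectra} (Cambridge University Press, 1935).
\bibitem{Aizenman} M. Aizenman, R. Peled, J. Schenker, M. Shamis, and S. Sodin, Commun. Contemp. Math. {\bf 19}, 1750028 (2017).
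\bibitem{vSW} P. von Soosten and S. Warzel, Electron. Commun. Probab. {\bf 24}, 75 (2019).
\bibitem{PV} L. Pastur and V. Vasilchuk, Commun. Math. Phys. {\bf 214}, 249 (2000).
\bibitem{Xu} C. Xu, F. Yang, H.-T. Yau, and J. Yin, Ann. Probab. {\bf 52}, 765 (2024).
\bibitem{LSY} B. Landon, P. Sosoe, and H.-T. Yau, Adv. Math. {\bf 346}, 1137 (2019); arXiv:1609.09011.
\end{thebibliography}

\end{document}
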